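# Exploration and Rendezvous in Anonymous Graphs without Backtracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider deterministic agents in an unknown anonymous graph with $n$ nodes. An agent sees the degree of its current node but not the port by which it arrived, so it cannot undo a move. In this model, the time needed for two labelled agents to meet was only known to lie between $\Omega(n^4)$ and $\tilde O(n^5b)$, where $b$ is the length of the shorter label.

We show that the exponent of $n$ is $4$. One agent can explore the graph in $O(n^4\log n)$ rounds, and two agents can meet in $O(n^4\log n\,(\log\log n)^2+n^2b)$ rounds, whatever the delay between their starts. The agents need no information about the graph. Both bounds are optimal up to polylogarithmic factors, even among agents that can backtrack. Our agents follow a Metropolis walk in which the degrees of the neighbours are learned rather than inspected.

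## 1 Introduction

We consider mobile agents in anonymous graphs, a standard model of navigation in an unknown network. Nodes have no names and cannot be marked. The edges at each node carry local port numbers, and an agent moves by choosing a port. The two basic tasks are *exploration*, where one agent must visit every node, and *rendezvous*, where two agents with distinct labels must reach the same node at the same time. In both tasks, a single deterministic strategy has to succeed in every graph.

The model comes in two variants. In the first, an agent that arrives at a node learns its *entry port*, and can therefore step back. In the second, it learns only the degree of the node, and a move is in general irreversible. We study the second variant, which is the model of Ta-Shma and Zwick [13].

The lollipop graph, a clique on $n/2$ nodes with a path of $n/2$ nodes attached, illustrates the difference. The simple random walk needs $\Theta(n^3)$ steps on average to get from the clique to the end of the path [3], because it keeps falling back into the clique. The Metropolis walk seldom moves to a node of much higher degree, and it reaches any node of any graph in $O(n^2)$ expected steps [10]. An agent with entry ports can simulate that walk: it visits a neighbour, reads its degree, and returns if the move is rejected [7]. An agent without entry ports is already in the clique when it reads the degree. Derandomizing a walk by a union bound over all graphs [1] costs a factor $O(n^2\log n)$, so the simple walk leads to the exponent $5$ and the Metropolis walk to the exponent $4$.

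For rendezvous, Dessmark, Fraigniaud, Kowalski and Pelc [5] gave the first algorithm that is polynomial in $n$, in the length $b$ of the shorter label, and in the delay $\tau$ between the starts. Kowalski and Malinowski [8] removed the dependence on $\tau$, using entry ports. In 2007, Ta-Shma and Zwick [13] obtained the time $\tilde O(n^5b)$ without entry ports. Recently, Pattanayak [11] proved a lower bound $\Omega(n^4)$ and gave an algorithm with time $O(n^4\log n+n^2b)$, whose agents return through their entry ports. That work notes that, without entry ports, the time is left between $\Omega(n^4)$ and $\tilde O(n^5b)$. For exploration without entry ports, the exponent $4$ is classical in regular graphs [6], while the general bound obtained from [1] is $O(n^5\log n)$.

In this paper, we close this gap up to polylogarithmic factors. For graphs with $n$ nodes and $m$ edges, we show that without entry ports $(a)$ exploration takes $O(n^2m\log n)$ rounds, and $(b)$ rendezvous takes $O(n^2m\log n\,(\log\log n)^2+n^2b)$ rounds for every delay. The factor $(\log\log n)^2$ is needed only for delays beyond $2^{m\log n}$.

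Our agent keeps track of the small graphs that are consistent with its observations, and lets them vote on the degree behind each port. It then makes a Metropolis step as if the vote were right. As in the halving algorithm [2, 9], it can observe only $O(m\log n)$ wrong guesses in total (Lemma 2). The difficulty is that a wrong guess can distort the walk without being observed, since it may keep the agent from taking the port. Our main lemma shows that, whatever the guesses, within $O(n^2)$ steps the agent has a constant probability to reach its target or to observe a wrong guess (Lemma 4). The proof rests on a bound for the change of the hitting time along a single edge. It also applies when the target is a second agent, through a symmetric potential of the kind introduced by Coppersmith, Tetali and Winkler [4].

In conclusion, the ability to backtrack changes the worst-case time of both tasks by at most a polylogarithmic factor. As for the bounds of [11, 13] quoted above, we count rounds and do not charge for local computation. Our strategies are computable, but they use exhaustive search.

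## 2 Definitions

Logarithms are in base $2$. For $x\ge1$, we denote by $\langle x\rangle$ the least power of two that is at least $x$. Thus $x\le\langle x\rangle<2x$.

### 2.1 Anonymous Graphs

Graphs are finite, simple, undirected and connected, with $n\ge2$ nodes and $m$ edges. The edges at a node $u$ of degree $d(u)$ are numbered by the *ports* $1,\dots,d(u)$, and $u\cdot p$ is the neighbour behind port $p$. The two port numbers of an edge are unrelated.

**Environments.** An *environment* $H$ is such a graph on the nodes $1,\dots,n$, with node $1$ as its *root*. We encode $H$ by the word $1^n0$, followed for each node by the list of its neighbours in port order. Each list ends with the number $0$, and each number takes $\lceil\log(n+1)\rceil$ bits. The length of this code is the *size*
$$\kappa=\kappa(H)=n+1+(2m+n)\lceil\log(n+1)\rceil .$$
The size depends only on $n$ and $m$. It satisfies $\kappa=O(m\log n)$ and $n<\kappa\le2n^2\log(2n)$. The code is prefix-free, so $\sum_H2^{-\kappa(H)}\le1$. In particular, at most $2^\lambda$ environments have size at most $\lambda$.

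**Histories and Strategies.** Time proceeds in rounds. In each round, an agent either stays where it is or takes a port. Its only observation is the degree of its current node. A *history* is the sequence $\rho=d_0\,p_1\,d_1\dots p_i\,d_i$ of the degrees seen and ports taken so far. An environment is *consistent* with $\rho$ if the ports $p_1,\dots,p_i$ can be followed from its root and produce the degrees $d_0,\dots,d_i$.

A *strategy* is an algorithm that chooses the next action from the history, the number of rounds since the agent started, and the label of the agent if it has one. It receives no information about $n$ or $m$.

### 2.2 Exploration and Rendezvous

**Problems.** In *exploration*, one agent starts at an arbitrary node, and we count the rounds until it has visited all nodes.

In *rendezvous*, two agents have distinct positive integer *labels* and use the same strategy. We write $|\ell|$ for the number of bits of a label $\ell$, and $b$ for the length of the shorter label. An adversary chooses the graph, the starting nodes and the starting rounds. The difference between the starting rounds is the *delay*, and an agent is absent before it starts. The agents *meet* if they are at the same node at the end of a round. They do not notice crossing each other on an edge. The *time* is the number of rounds from the later start to the first meeting.

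The following lower bounds are proved for agents that know $n$ and learn their entry ports. They hold a fortiori in our model.

**Theorem 1** ([11]). *In the worst case over graphs with $n$ nodes, exploration takes at least $(1-o(1))n^4/64$ rounds, and rendezvous takes at least $(1-o(1))n^4/1024$ rounds for any two labels. For even $n\ge6$ and $b\ge3$, some two labels of length $b$ need $\Omega(n^2b/\log n)$ rounds.*

**Results.** We match these bounds up to polylogarithmic factors, for exploration in Theorem 8 and for rendezvous in Theorem 13. Theorem 1 is used only for this comparison, and the proofs of the upper bounds are self-contained.

## 3 Exploration

We first define a walk that reads its random choices from a *tape* $\omega\in\{0,1\}^{\mathbb N}$, and we analyze it for a uniformly random tape. We then fix one computable tape that works in all environments.

### 3.1 Example

Consider the lollipop graph, with the agent at the path node $u$ adjacent to the clique. The Metropolis walk enters the clique with probability $\Theta(1/n)$ and moves along the path with constant probability. An agent that guesses the degrees of the two neighbours of $u$ can make two kinds of error.

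If it underestimates the degree of the neighbour in the clique, then it is likely to fall into the clique. This is costly, but the agent sees its error at once and learns from it.

If it overestimates the degree of the neighbour on the path, then it tends to stay at $u$, where it learns nothing. To limit this effect, we never let a guess exceed the largest degree seen so far. Every port is then taken with probability $\Omega(1/n)$. We will see that disabling a port slows the walk by at most $n$ expected steps per visit. Hence the agent loses $O(n^2)$ steps on average before it tries the port and sees its error.

### 3.2 Knowledge and Guesses

Given a history $\rho$, let $\lambda(\rho)$ be the least power of two such that some environment of size at most $\lambda(\rho)$ is consistent with $\rho$. The *knowledge* $K(\rho)$ is the set of all consistent environments of size at most $\lambda(\rho)$. It is finite, nonempty and computable. Let $\Delta(\rho)$ be the largest degree in $\rho$.

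For a port $p$ of the current node, each environment in $K(\rho)$ votes for the degree that it would show if $p$ were taken next. The *guess* $g_p$ is the value in $\{1,\dots,\Delta(\rho)\}$ with the most votes, ties being broken towards the smaller value. A move is a *surprise* if the agent takes a port $p$ and sees a degree different from $g_p$.

**Lemma 2.** *In an environment of size $\kappa$, every sequence of moves contains at most $9\kappa$ surprises.*

*Proof.* There are at most $n<\kappa$ surprises in which the observed degree exceeds $\Delta(\rho)$. In any other surprise, the observed degree received no more votes than the guess. Hence at most half of $K(\rho)$ remains consistent.

The value $\lambda(\rho)$ never decreases. It stays below $2\kappa$, because the actual environment is always consistent. While it equals $\lambda$, the knowledge only shrinks and has between $1$ and $2^\lambda$ elements. So at most $\lambda+1\le2\lambda$ surprises of the second kind start from a history with $\lambda(\rho)=\lambda$. The powers of two below $2\kappa$ sum to less than $4\kappa$, which gives fewer than $8\kappa$ such surprises. ∎

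In one *step* at a node of degree $d$, the agent takes port $p$ with probability
$$\pi_p=\frac1{2\langle\max(d,g_p)\rangle},$$
and stays with the remaining probability. Since $d$ and $g_p$ are at most $\Delta(\rho)\le n$, we have
$$\frac1{4n}\le\pi_p\le\frac1{2d}. \tag{1}$$
In particular, the agent stays with probability at least $1/2$. Algorithm 1 implements a step with finitely many bits of the tape.

> **Algorithm 1: Step($\omega$)**
> 1. Compute $K(\rho)$, $\Delta(\rho)$, and the values $g_p$ and $\pi_p$ for all ports $p$.
> 2. Let $N=2\langle\Delta(\rho)\rangle$. Read the next $\log N$ bits of $\omega$ as an integer $z\in[0,N)$.
> 3. Assign to the ports, in order and starting from $0$, consecutive intervals of $N\pi_p$ integers.
> 4. Take the port whose interval contains $z$. Stay if there is none.

### 3.3 Progress or Surprise

Fix a graph with node set $V$. For an edge $uv$, let
$$c(u,v)=\frac1{2\langle\max(d(u),d(v))\rangle}.$$
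These symmetric weights define a lazy Metropolis walk. If the guess for port $p$ at node $u$ is right, then $\pi_p=c(u,u\cdot p)$.

The next lemma provides a potential for two tokens. In each argument, it is a hitting time of this walk up to an additive constant. Its range reflects the known quadratic bound [10], and property (ii) is what absorbs the wrong guesses.

**Lemma 3.** *There is a symmetric function $\Gamma:V\times V\to[0,48n^2]$ such that:*

*(i) for all $u\ne y$, we have $\sum_{v\sim u}c(u,v)\big(\Gamma(u,y)-\Gamma(v,y)\big)=1$;*

*(ii) for all edges $uv$ and all nodes $y$, we have $c(u,v)\,|\Gamma(u,y)-\Gamma(v,y)|\le n$.*

*Proof.* Let $(Lf)(u)=\sum_{v\sim u}c(u,v)(f(u)-f(v))$. The operator $L$ is symmetric. As the graph is connected, its kernel consists of the constant functions. Hence for each node $y$ there is a unique function $f_y$ with
$$Lf_y=\mathbf 1-n\mathbf 1_{\{y\}}\qquad\text{and}\qquad\sum_xf_y(x)=0 .$$
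The scalar product of $f_x$ and $Lf_y$ equals $-nf_x(y)$. It is symmetric in $x$ and $y$, so $f_x(y)=f_y(x)$.

Consider an edge $uv$ with $f_y(u)>f_y(v)$, and let $A=\{x\mid f_y(x)\ge f_y(u)\}$. When we sum $Lf_y$ over $A$, the edges inside $A$ cancel, and we get
$$\sum_{x\in A,\ z\notin A,\ x\sim z}c(x,z)\big(f_y(x)-f_y(z)\big)=\sum_{x\in A}(Lf_y)(x)\le n .$$
All terms on the left are positive, and one of them belongs to the edge $uv$. Therefore $c(u,v)\,|f_y(u)-f_y(v)|\le n$ for every edge.

It follows that $|f_y(u)-f_y(v)|\le4n(d(u)+d(v))$. The degrees along a shortest path sum to at most $3n$, since each node is adjacent to at most three nodes of the path. Thus any two values of $f_y$ differ by at most $24n^2$. As $f_y$ sums to zero, we have $|f_y|\le24n^2$. The function $\Gamma(x,y)=f_y(x)+24n^2$ has the required properties. ∎

We now consider an agent and a *target*, which is either a fixed node or a second agent. The agents use independent uniform tapes. A fixed schedule prescribes the rounds in which each agent makes a step, and in the other rounds it stays. Let
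$$B=104n^2 .$$
A *block* is an interval of rounds in which the agent and its target are both present and at least $B$ steps are made in total. A block is *successful* if the agent and its target are at the same node at the end of one of its rounds.

**Lemma 4.** *Conditioned on any past, a block is successful or contains a surprise with probability at least $1/4$.*

*Proof.* If the agent and its target are together when the block begins, then by (1) both stay during its first round with probability at least $1/4$. Assume now that they are apart.

List the steps of the block in chronological order. When both agents step in the same round, list the first agent first. This does not change the distribution of the moves, because the agents do not observe each other. Let $X_i$ and $Y_i$ be the two positions after $i$ steps. Let $\theta$ be the first $i\le B$ such that step $i$ is a surprise or $X_i=Y_i$, and let $\theta=\infty$ if there is none. Define
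$$Z_i=\begin{cases}0&\text{if one of the first $i$ steps is a surprise,}\\ \Gamma(X_i,Y_i)+4n^2&\text{otherwise.}\end{cases}$$

Condition on the first $i$ steps, where $i<\min(\theta,B)$. The next step is made by an agent at some node $u$, while the other token is at a node $y\ne u$. As $\Gamma$ is symmetric, it does not matter which agent this is. Let $W$ be the set of ports at $u$ whose guess is wrong, and put
$$I_p=c(u,u\cdot p)\big(\Gamma(u,y)-\Gamma(u\cdot p,y)\big).$$
A port outside $W$ is taken with probability $c(u,u\cdot p)$ and causes no surprise. Taking a port in $W$ brings $Z$ to $0$. By Lemma 3(i),
$$\mathbb E[Z_{i+1}-Z_i]=-\sum_{p\notin W}I_p-\sum_{p\in W}\pi_pZ_i=-1+\sum_{p\in W}\big(I_p-\pi_pZ_i\big).$$
We have $I_p\le n$ by Lemma 3(ii), and $\pi_pZ_i\ge4n^2/(4n)=n$ by (1). Hence the expected change is at most $-1$.

Since $Z$ is nonnegative and $Z_0\le52n^2$, we obtain $\mathbb E[\min(\theta,B)]\le52n^2$. Therefore $\theta\le B$ with probability at least $1/2$.

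If step $\theta$ is a surprise, or is the last step of its round, then the event in the statement has occurred. Otherwise the two agents are together, and the second one has yet to step in the same round. It stays with probability at least $1/2$, and then the block is successful. ∎

**Lemma 5.** *Consider $M$ pairwise disjoint blocks, fixed in advance, in a graph of size $\kappa$. The probability that none of them is successful is at most*

- *$2^{9\kappa-M/6}$ if the target is a node, which may depend on the block;*
- *$2^{18\kappa-M/6}$ if the target is a second agent.*

*Proof.* Let $F$ be the number of blocks that are successful or contain a surprise. Applying Lemma 4 to the blocks in chronological order gives $\mathbb E[2^{-F}]\le(7/8)^M\le2^{-M/6}$. If no block is successful, then Lemma 2 gives $F\le9\kappa$ with one agent and $F\le18\kappa$ with two. Both bounds follow from Markov's inequality. ∎

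### 3.4 Derandomization

We remove the randomness by a union bound, as in [1]. There are infinitely many events to avoid, so we use the following standard fact (see [12]) to obtain a computable tape.

**Lemma 6.** *Let $E_1,E_2,\dots$ be a computable sequence of sets of tapes, each given as a finite union of cylinders. Assume that $\mathbb P(E_i)\le e_i$, where $\sum_ie_i\le1/2$ and the tails of this series have computable upper bounds that tend to $0$. Then one can compute a tape that belongs to no $E_i$.*

*Proof.* For a finite word $x$, let $\mu(x)=\sum_i\mathbb P(E_i\mid x)$. This number can be approximated to any precision, because $\mathbb P(E_i\mid x)\le2^{|x|}e_i$. Moreover, $\mu(x)$ is the average of $\mu(x0)$ and $\mu(x1)$. We can therefore compute a bit $a$ such that $\mu(xa)\le\mu(x)+2^{-|x|-3}$. Starting from the empty word, this defines a tape whose prefixes all satisfy $\mu\le3/4$. If the tape were in some $E_i$, then a long enough prefix would satisfy $\mu\ge1$. ∎

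Every event to which we apply Lemma 6 concerns finitely many steps in a given environment, and can be listed by simulation. The tail bounds come from elementary series and from the inequality $\sum_{\kappa(H)>\lambda}4^{-\kappa(H)}\le2^{-\lambda}$.

For use in Section 4, we require slightly more than exploration. Given an environment $H$ and integers $k,t\ge1$, let
$$r(H,k,t)=\left\lceil\frac{66\kappa}{k}+24\log(2nt)\right\rceil .$$
An agent *visits* a node during an interval of steps if it is at that node after one of these steps. A tape is *exploring* if the following holds for all $H$, $k$ and $t$, when the agent starts at the root of $H$. Among any $k$ pairwise disjoint intervals of steps contained in $\{1,\dots,t\}$, each of length $r(H,k,t)\cdot B$, there is one during which the agent visits all nodes.

**Lemma 7.** *The tapes that are not exploring are covered by a family of events as in Lemma 6, with total bound at most $1/16$.*

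*Proof.* Fix $H$, $k$, $t$, the $k$ intervals, and one node for each interval. Write $r=r(H,k,t)$, and cut each interval into $r$ blocks. By Lemma 5, the probability that every interval misses its node is at most
$$2^{9\kappa-kr/6}\le4^{-\kappa}(2nt)^{-4k}.$$
There are at most $(nt)^k$ choices of intervals and nodes. As $n\ge2$, the total is at most
$$\sum_H4^{-\kappa(H)}\cdot\sum_{k\ge1}16^{-k}\cdot\sum_{t\ge1}(2t)^{-3}\le\frac1{16}.\qquad∎$$

**Algorithm Overview.** The exploring agent computes an exploring tape $\omega$ by Lemmas 6 and 7, producing the bits as they are needed. It executes Step($\omega$) in every round.

**Theorem 8.** *Without entry ports, a single deterministic strategy explores every graph in $O(n^2m\log n)$ rounds. More generally, for every $s\ge0$, it visits all nodes during the $O\big(n^2(m\log n+\log(s+2))\big)$ rounds that follow round $s$.*

*Proof.* Let $x=\kappa+\log(s+2)$ and $t=s+\lceil Cn^2x\rceil$, where $C\ge2$ is a constant. Then $r(H,1,t)=O(x\log C)$, with an absolute implied constant. For $C$ large enough, we thus have $r(H,1,t)\cdot B\le t-s$. We apply the definition of an exploring tape with $k=1$ to the interval that starts at step $s+1$. ∎

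Since $m\le n^2$, exploration takes $O(n^4\log n)$ rounds, which is within a factor $O(\log n)$ of Theorem 1.

## 4 Rendezvous

The goal of this section is to make two agents meet. We give each label its own tape, and treat two ranges of delays separately.

For moderate delays, we apply Lemma 5 to the two agents and include the delay in the union bound. This costs a term that is logarithmic in the delay. For large delays, we let the earlier agent rest from time to time, so that the later agent finds it by exploration. Idle periods are also used in [13] to remove the dependence on the delay.

### 4.1 Rests

Let $\Lambda_1=2^{16}$, and for $j\ge1$ let
$$\Lambda_{j+1}=\big\lceil\Lambda_j^{4/3}\big\rceil\qquad\text{and}\qquad P_j=8j^2\Lambda_j .$$
Note that $\Lambda_{j+1}\ge40\Lambda_j$ and $P_j\le\Lambda_j^2$. An agent numbers its rounds $0,1,2,\dots$ from its own start. Round $t$ is a *rest of level $j$* if $t\ge\Lambda_j^3$ and $(t\bmod P_j)<\Lambda_j$. The agent stays during the rests of all levels, and makes one step in every other round. Rests change the timing of the steps but not their sequence.

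**Lemma 9.** *The following hold for all $R,j,k\ge1$.*

*(a) The first $R$ rounds contain at least $R/2$ steps.*

*(b) Any $\Lambda_j$ consecutive rounds among the first $\Lambda_j^3$ rounds contain at least $\Lambda_j/2$ steps.*

*(c) Any $(k+1)P_j$ consecutive rounds, all numbered at least $\Lambda_j^3$, contain $k$ disjoint intervals of $\Lambda_j$ consecutive rests.*

*Proof.* An interval of $w$ rounds contains at most $w/(8i^2)+\Lambda_i$ rests of level $i$.

For (a), level $i$ occurs among the first $R$ rounds only if $R>\Lambda_i^3\ge P_i$. In that case $\Lambda_i\le R/(8i^2)$. So there are at most $\sum_iR/(4i^2)<R/2$ rests.

For (b), only the levels $i<j$ occur. They contribute at most $\Lambda_j\sum_i1/(8i^2)+\Lambda_j/39<\Lambda_j/2$ rests.

For (c), the rounds contain $k$ full periods $[aP_j,(a+1)P_j)$, and each of them begins with $\Lambda_j$ rests. ∎

### 4.2 One Tape for Each Label

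A *scenario* is a triple $\sigma=(H,v,\tau)$, where $H$ is an environment, $v$ is one of its nodes, and $\tau\in\mathbb Z$. The first agent starts at the root of $H$. The second agent starts at $v$, and does so $\tau$ rounds later, where a negative $\tau$ means that it starts earlier. For an integer $\beta\ge1$, let
$$\varepsilon(\sigma,\beta)=\frac{8^{-\kappa}\,4^{-\beta}}{16\,(|\tau|+2)^2}.$$
We have $n\le2^{\kappa-1}$ and $\sum_{\tau\in\mathbb Z}(|\tau|+2)^{-2}\le2$, and therefore
$$\sum_\sigma\varepsilon(\sigma,\beta)\le\frac{4^{-\beta}}{16}. \tag{2}$$
Define
$$M(\sigma,\beta)=\Big\lceil108\kappa+12\log\frac1{\varepsilon(\sigma,\beta)}\Big\rceil\qquad\text{and}\qquad R(\sigma,\beta)=2B\cdot M(\sigma,\beta).$$
Thus
$$R(\sigma,\beta)=O\big(n^2(\kappa+\beta+\log(|\tau|+2))\big). \tag{3}$$

Let $\mathsf{Miss}(\sigma,\beta)$ be the set of pairs of tapes $(\omega,\omega')$ with the following property: in scenario $\sigma$, if the first agent uses $\omega$ and the second uses $\omega'$, then they do not meet within $R(\sigma,\beta)$ rounds of the later start.

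**Lemma 10.** *For independent uniform tapes, $\mathbb P(\mathsf{Miss}(\sigma,\beta))\le\varepsilon(\sigma,\beta)^2$.*

*Proof.* Write $M=M(\sigma,\beta)$. By Lemma 9(a), the later agent makes at least $BM$ steps in its first $R(\sigma,\beta)$ rounds. These rounds therefore contain $M$ disjoint blocks, which depend only on the scenario. By Lemma 5, the probability is at most $2^{18\kappa-M/6}\le\varepsilon(\sigma,\beta)^2$. ∎

A union bound over all pairs of labels would make the time depend on the longer label. To avoid this, we choose the tapes one after the other, and require each of them to work well with most tapes that could be chosen later. We call a tape $\omega$ *cooperative* if for all $\sigma$ and $\beta$,
$$\mathbb P_{\omega'}\big((\omega,\omega')\in\mathsf{Miss}(\sigma,\beta)\big)\le\varepsilon(\sigma,\beta).$$

**Lemma 11.** *There are tapes $\omega_1,\omega_2,\dots$, computable uniformly in the label, such that:*

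*(i) every $\omega_\ell$ is exploring and cooperative;*

*(ii) for all labels $\ell<\ell'$ and all scenarios $\sigma$, we have $(\omega_\ell,\omega_{\ell'})\notin\mathsf{Miss}(\sigma,|\ell|)$.*

*Proof.* We proceed by induction on $\ell'$. The tape $\omega_{\ell'}$ must avoid three families of events.

The first family is that of Lemma 7, with total bound $1/16$.

The second family has one event for each pair $(\sigma,\beta)$, namely that the tape violates the corresponding inequality in the definition of a cooperative tape. By Lemma 10 and Markov's inequality, this event has probability at most $\varepsilon(\sigma,\beta)$. By (2), the total is at most $1/48$.

The third family has one event for each $\ell<\ell'$ and each $\sigma$, namely $\{\omega'\mid(\omega_\ell,\omega')\in\mathsf{Miss}(\sigma,|\ell|)\}$. It has probability at most $\varepsilon(\sigma,|\ell|)$, because $\omega_\ell$ is cooperative. There are $2^{\beta-1}$ labels of length $\beta$, so by (2) the total is at most $\sum_\beta2^{\beta-1}4^{-\beta}/16=1/32$.

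The three totals sum to less than $1/2$. Membership in $\mathsf{Miss}(\sigma,\beta)$ is decided by a computable number of bits of each tape, and the earlier tapes are computable. Hence all these events can be listed effectively, and Lemma 6 yields $\omega_{\ell'}$. ∎

### 4.3 Large Delays

Let $D=2^{16}$. For a graph with $n$ nodes, let $j$ be the least index such that
$$\Lambda_j\ge Dn^2\log\Lambda_j, \tag{4}$$
and write $\Lambda=\Lambda_j$. We have $j\ge2$, and the failure of (4) at $j-1$ gives $\Lambda_{j-1}=O(n^2\log n)$. Hence
$$\Lambda=O\big((n^2\log n)^{4/3}\big)=O(n^3)\qquad\text{and}\qquad j=O(\log\log n). \tag{5}$$
The agents do not know $j$, which appears only in the analysis.

**Lemma 12.** *If the delay is at least $\Lambda^3$ and the later agent uses an exploring tape, then the agents meet within $O(j^2n^2\kappa)$ rounds.*

*Proof.* Let $H$ be the graph rooted at the starting node of the later agent. Put $k=\lceil Dn^2\kappa/\Lambda\rceil$ and $t=\Lambda^3$. By (4), we have $2n\le\Lambda$ and $\log\Lambda\le\Lambda/(Dn^2)$. Together with $\kappa/k\le\Lambda/(Dn^2)$, this gives
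$$r(H,k,t)\le\frac{66\kappa}k+96\log\Lambda+1\le\frac{163\,\Lambda}{Dn^2}.$$
Since $163\cdot104\le D/2$, it follows that $r(H,k,t)\cdot B\le\Lambda/2$.

From (4) and $\kappa\le2n^2\log(2n)$ we also get $k\le\kappa/\log\Lambda+1\le2n^2+1$. Thus $k+1\le\Lambda$, and $(k+1)P_j\le\Lambda^3$.

Consider the first $(k+1)P_j$ rounds of the later agent. For the earlier agent, all these rounds are numbered at least $\Lambda^3$. By Lemma 9(c), they contain $k$ disjoint intervals of $\Lambda$ rounds, during each of which the earlier agent stays at one node.

For the later agent, these intervals lie among its first $\Lambda^3$ rounds. By Lemma 9(b), each of them contains at least $\Lambda/2\ge r(H,k,t)\cdot B$ consecutive steps, all numbered at most $t$. As its tape is exploring, the later agent visits all nodes during one of the intervals, and so it meets the earlier agent.

The time is at most $(k+1)P_j\le8j^2(Dn^2\kappa+2\Lambda)$. This is $O(j^2n^2\kappa)$ by (5), because $\kappa>n$. ∎

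### 4.4 Rendezvous Algorithm

> **Algorithm 2: Meet($\ell$)**
> 1. Let $\omega_\ell$ be the tape of Lemma 11, whose bits are computed on demand.
> 2. For $t=0,1,2,\dots$: if round $t$ is a rest of some level, then stay; otherwise execute Step($\omega_\ell$).

The algorithm uses only the label of the agent, its own clock, and the degrees that it sees.

**Theorem 13.** *Without entry ports, two agents with distinct labels that execute Algorithm 2 meet in every graph within*
$$O\big(n^2m\log n\,(\log\log n)^2+n^2b\big)$$
*rounds of the later start, for every delay. If the delay is $\tau\ge0$, then the time is also $O\big(n^2(m\log n+b+\log(\tau+2))\big)$.*

*Proof.* Let $\ell<\ell'$ be the labels, so that $b=|\ell|$. Describe the execution by a scenario $\sigma$ in which the agent with label $\ell$ is the first agent. By Lemma 11(ii), the agents meet within $R(\sigma,b)$ rounds. The second bound follows from (3).

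If the delay is less than $\Lambda^3$, then $\log(\tau+2)=O(\log n)$ by (5), and the second bound is $O(n^2m\log n+n^2b)$. Otherwise, Lemma 11(i), Lemma 12 and (5) give the time $O(n^2m\log n\,(\log\log n)^2)$. ∎

Since $m\le n^2$, rendezvous takes $O(n^4\log n\,(\log\log n)^2+n^2b)$ rounds. By Theorem 1, the first term is optimal up to a factor $O(\log n\,(\log\log n)^2)$, and for even $n$ the second is optimal up to a factor $O(\log n)$. For delays up to $2^{O(n^2\log n)}$, the time is $O(n^4\log n+n^2b)$, which equals the bound obtained with entry ports in [11].

We do not know whether the remaining factor $\log n$ is necessary, a question that is also open with entry ports [11]. Nor do we know whether the dependence on $s$ can be removed from Theorem 8. In regular graphs, this amounts to the existence of strongly universal traversal sequences, which was left open in [13].
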